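\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\ska[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\capa}{Cap}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\be}{\mathbf e}
\newcommand{\fm}{\mathfrak m}

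\begin{document}

\title{The exact range of total charges of confined stationary Vlasov-Poisson plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which total charges of ions and electrons an axisymmetric poloidal magnetic field can hold in a prescribed region, as a stationary Vlasov-Poisson state, whatever toroidal field is added. The amount of plasma is unrestricted. The only condition is that the net charge lies in an open interval, whose endpoints are given by a capacity associated with the field. Inside the interval we construct smooth solutions. Outside it there is no confined solution depending only on energy and angular momentum, and for a generic continuous toroidal field there is no confined classical solution at all. For the Tokamak field of Belyaeva, Gebhard and Skubachevskii we show that a tube of radius $\delta$ around the magnetic axis has capacity $(\frac{16}{9\pi}+o(1))\delta^3$. We also obtain Mirror trap solutions that stay away from the entire wall.
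\end{abstract}

\section{Introduction}\label{sec:intro}

A time independent collisionless plasma in a vessel $\Omega\subset\R^3$ with grounded wall, exposed to an external magnetic field $B$, is governed by the stationary Vlasov-Poisson system
\begin{gather}
\ska{v,\nabla_xf^\pm}+\frac{q_\pm}{m_\pm}\ska{-\nabla\varphi+\frac{v\times B}{c},\nabla_vf^\pm}=0,\label{eq:V}\\
-\Delta\varphi=4\pi(\rho^+-\rho^-)\ \text{ in }\Omega,\qquad \varphi=0\ \text{ on }\partial\Omega.\label{eq:P}
\end{gather}
The unknowns are the distribution functions $f^\pm(x,v)\geq0$ of ions and electrons and the electric potential $\varphi(x)$. The particles have masses $m_\pm>0$ and charges $q_-<0<q_+$, the speed of light is $c$, and $\rho^\pm=|q_\pm|\int f^\pm\,dv$. We call $\cQ^\pm=\pm\int_\Omega\rho^\pm\,dx$ the total charges and $\cQ^++\cQ^-$ the net charge.

In a fusion device the field $B$ has to keep the plasma away from the wall. The present paper asks how much charge a given field can confine in this way. We first recall what is known.

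Confined stationary solutions in an infinite cylinder were constructed by Skubachevskii \cite{Sk14} and Knopf \cite{Kn}, and their stability was studied by Knopf and Weber \cite{KW}. For the Vlasov-Maxwell system see \cite{We,HZ} for cylindrical equilibria and \cite{Zh1,Zh2} for branches of axisymmetric equilibria with a reflecting wall. Sufficient conditions for the confinement of time dependent solutions are given in \cite{Sk23,Sk25}.

Our starting point is the work of Belyaeva, Gebhard and Skubachevskii \cite{BGS}. Their Theorem 1.1 concerns one particular poloidal field of strength $b$, to which any axisymmetric toroidal field may be added. It provides solutions in an arbitrarily thin torus with prescribed ratio $\cQ^+/|\cQ^-|$, and shows that the charges scale like $b^2$. Given charges can therefore be confined for some unspecified $b$. Upper limits on the charge are familiar in the physics of non-neutral plasmas: Brillouin \cite{Br} found the maximal density in a uniform field, and fluid models on toroidal magnetic surfaces are treated in \cite{PB,Bo}. We know of no earlier result that determines the admissible charges for \eqref{eq:V}, \eqref{eq:P} in toroidal geometry.

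We now describe the setting. Let $(r,\theta,z)$ be cylindrical coordinates with frame $\be_r,\be_\theta,\be_z$. Sets, functions and measures are called \emph{invariant} if rotations about the $z$-axis preserve them. Let $\Omega$ be a smooth bounded invariant domain. The plasma is to stay in a nonempty invariant open set $D$ with $\overline D\subset\Omega\setminus\{r=0\}$. On $\overline D$ the field is
\begin{equation}\label{eq:B}
B=\frac br\big(\partial_z\Psi\,\be_r-\partial_r\Psi\,\be_z\big)+h\,\be_\theta .
\end{equation}
Here $b>0$, the flux function $\Psi$ is any smooth invariant function near $\overline D$, and the toroidal part $h$ belongs to the Banach space $\cH$ of continuous invariant functions on $\overline D$. We fix $L\in(0,\infty]$ and put
\[
\kappa_\pm=\frac{|q_\pm|\,b^2}{m_\pm c^2},\qquad \varepsilon_\pm=\frac{|q_\pm|\,b}{m_\pm c}\,L .
\]
A \emph{confined solution} is a solution of \eqref{eq:V}, \eqref{eq:P} with $\varphi\in\cC^2(\overline\Omega)$ and $f^\pm\in\cC^1$, such that $\supp f^\pm$ is a compact subset of $D\times\{|v|<\varepsilon_\pm\}$. It need not have any symmetry. We call it \emph{isotropic} if $f^\pm$ depend on $v$ only through $v_\theta$ and $|v|$. Every solution built from the energy and the canonical angular momentum, as in \cite{BGS}, is isotropic.

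For $p\in\R$ we use the classical effective potential of St\o rmer,
\[
W_p=\frac{(\Psi-p)^2}{2r^2},\qquad\text{and set}\qquad D_p=\{x\in D: W_p(x)<L^2/2\}.
\]
Let $G$ be the Green function of $\Omega$, normalized by $-\Delta G\nu=4\pi\nu$, and let $\cM$ be the set of finite nonnegative invariant Borel measures on $\overline D$.

\begin{definition}\label{def:cap}
A \emph{well} of an invariant lower semicontinuous function $U$ in an open set $D'\subset D$ is a nonempty invariant open set $V\Subset D'$ with $\inf_VU<\min_{\partial V}U$. The \emph{capacity} of $D$ is
\[
\capa(D)=\inf\big\{\nu(\overline D):\ \nu\in\cM,\ G\nu+W_p\text{ has no well in }D_p\text{ for any }p\in\R\big\}.
\]
\end{definition}

Thus $\capa(D)$ is the least charge whose potential removes all wells. It depends only on $\Omega$, $D$, $\Psi$ and $L$. By Lemma \ref{lem:cap} it is finite, and it is positive exactly when some $W_p$ has a well in $D_p$.

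\begin{theorem}\label{thm:main}
Let $\cQ^+\geq0\geq\cQ^-$ be not both zero. The following are equivalent.
\begin{enumerate}[(i)]
\item $-\kappa_-\capa(D)<\cQ^++\cQ^-<\kappa_+\capa(D)$.
\item There is an invariant, isotropic triple $(f^+,f^-,\varphi)$ of class $\cC^\infty$ with total charges $\cQ^\pm$ which is a confined solution for all $h\in\cH$ at once.
\item For each $h\in\cH$ there is a confined solution with total charges $\cQ^\pm$.
\item For some $h\in\cH$ there is an isotropic confined solution with total charges $\cQ^\pm$.
\end{enumerate}
Moreover, there is a dense $G_\delta$ set $\cH_0\subset\cH$ such that for $h\in\cH_0$ every confined solution is isotropic. For each such $h$, condition (i) is necessary and sufficient for the existence of a confined solution with total charges $\cQ^\pm$.
\end{theorem}

The field in \cite[Theorem 1.1]{BGS} is \eqref{eq:B} with $\Psi=\frac12\varrho^2$, where $\varrho$ is the distance to a circle $\{r=r_0,\ z=z_0\}\subset\Omega$, $r_0>0$. The plasma is confined to a tube $\cO_\delta=\{\varrho<\delta\}$. For thin tubes we can compute the threshold.

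\begin{theorem}\label{thm:thin}
If $\Psi=\frac12\varrho^2+O(\varrho^3)$, then for every fixed $L\in(0,\infty]$
\[
\lim_{\delta\to0}\frac{\capa(\cO_\delta)}{\delta^3}=\frac{16}{9\pi}.
\]
\end{theorem}

The constant depends neither on the wall nor on $r_0$. For $\Psi=\frac12\varrho^2$ every tube has positive capacity, since $W_0$ vanishes only on the central circle. Hence we obtain

\begin{corollary}\label{cor:tokamak}
Let $\Psi=\frac12\varrho^2$ and $D=\cO_\delta$. A neutral plasma of any size is confined by every field strength $b>0$. If $\cQ=\cQ^++\cQ^-$ has the sign $\pm$, then a confined solution with total charges $\cQ^+,\cQ^-$ exists for every toroidal part if and only if
\[
b^2>\frac{m_\pm c^2\,|\cQ|}{|q_\pm|\capa(\cO_\delta)}=\Big(\frac{9\pi}{16}+o(1)\Big)\frac{m_\pm c^2\,|\cQ|}{|q_\pm|\,\delta^3}\qquad(\delta\to0).
\]
\end{corollary}

Since $\delta$ and $L$ can be taken arbitrarily small, and small charges of any ratio satisfy (i), we recover the existence statement of \cite[Theorem 1.1]{BGS}. The scaling law found there appears in $\kappa_\pm$ and $\varepsilon_\pm$. We find, however, that field strength is needed only for the net charge, and not for the amount of plasma. Also, at fixed $b$ the support estimate \cite[Lemma 3.1]{BGS} requires speeds $O(\delta^2)$, and hence potentials and net charges $O(\delta^4)$, while the true threshold has order $\delta^3$.

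The result has the following limits. For one prescribed $h\notin\cH_0$, in particular for smooth $h$, we prove the necessity of (i) only among isotropic solutions. A non-isotropic classical solution would be an additional first integral of the particle motion, and we do not know whether it could violate (i). For measure valued solutions the necessity is false, see Remark \ref{rem:limits}. Stability is not studied here.

Section \ref{sec:cap} collects properties of the capacity and reduces the construction of solutions to a semilinear Poisson equation. Section \ref{sec:ex} proves existence. Section \ref{sec:nec} proves the converse and completes the proof of Theorem \ref{thm:main}. Thin tori are treated in Section \ref{sec:thin} and Mirror traps in Section \ref{sec:mirror}.

\section{Effective potentials and the capacity}\label{sec:cap}

For the component $\pm$ we use the variables $y=(r,z)$, $w=(v_r,v_z)$ and
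\[
k=\frac{m_\pm}{2|q_\pm|}|w|^2,\qquad p=\Psi-\frac{cm_\pm}{bq_\pm}\,rv_\theta .
\]
Then $\frac{m_\pm}{2|q_\pm|}|v|^2=k+\kappa_\pm W_p$, so that
\begin{equation}\label{eq:speed}
|v|<\varepsilon_\pm\iff k+\kappa_\pm W_p<\kappa_\pm L^2/2 .
\end{equation}
Put $U^\pm_p=\pm\varphi+\kappa_\pm W_p$ and $w^\perp=(-v_z,v_r)$. Writing the equations of motion in cylindrical coordinates, one finds that in the variables $(y,\theta,w,p)$ equation \eqref{eq:V} for $f=f^\pm$ becomes
\begin{equation}\label{eq:cyl}
\ska{w,\nabla_yf}+\ska{\frac{q_\pm h}{cm_\pm}w^\perp-\frac{|q_\pm|}{m_\pm}\nabla_yU_p^\pm,\nabla_wf}+\frac{v_\theta}{r}\partial_\theta f+\frac cb\,\partial_\theta\varphi\,\partial_pf=0 .
\end{equation}
If $f^\pm=F(x,k,p)$, then
\begin{equation}\label{eq:rho}
\rho^\pm(x)=\frac{a_\pm}{r}\int_\R\int_0^\infty F(x,k,p)\,dk\,dp,\qquad a_\pm=\frac{2\pi b|q_\pm|^3}{cm_\pm^2}.
\end{equation}
Reversing the signs of $q_\pm$, $\varphi$, $\Psi$ and $h$ exchanges the roles of the two components and leaves $\capa(D)$ unchanged. It is therefore enough to consider nonnegative net charges.

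\subsection{Basic properties of the capacity}

The set $\cM_a=\{\nu\in\cM:\nu(\overline D)\leq a\}$ is compact and metrizable in the weak-$*$ topology. We use three standard facts, see \cite[Chapters 3--5]{AG}.
\begin{enumerate}[label=(P\arabic*)]
\item The map $(x,\nu)\mapsto G\nu(x)$ is lower semicontinuous on $\overline D\times\cM_a$, and $\nu\mapsto G\nu$ is continuous from $\cM_a$ to $L^1(D)$. Both follow by approximating $G$ with the continuous kernels $\min\{G,n\}$.
\item At every point, $G\nu$ is the limit of its averages over small balls.
\item (Balayage.) If $u\geq0$ is invariant and superharmonic in $\Omega$, there is $\nu\in\cM$ with $G\nu=u$ in $D$. If $u=G\nu'$ for a measure $\nu'\geq0$ on $\Omega$, one can achieve $\nu(\overline D)\leq\nu'(\Omega)$.
\end{enumerate}

\begin{lemma}\label{lem:cap}
The infimum in Definition \ref{def:cap} is finite and attained. It is positive if and only if some $W_p$ has a well in $D_p$.
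\end{lemma}

\begin{proof}
Let $r_1=\sup_\Omega r$ and $K>\frac14\max_{\overline D}(\partial_r\Psi)^2$. The function $u=K\log(r_1/r)$ is nonnegative and superharmonic in $\Omega$. With $s=(\Psi-p)/r$ we have
\[
r\,\partial_r(u+W_p)=-K+s\,\partial_r\Psi-s^2<0\quad\text{in }D .
\]
So no $u+W_p$ has a well, and $\capa(D)<\infty$ by (P3).

Next let $V$ be a well of $U=G\nu+W_p$ and choose $e$ with $\inf_VU<e<\min_{\partial V}U$. By (P2), $U<e$ on a subset of $V$ of positive measure. By (P1), this property and the inequality $\min_{\partial V}U>e$ persist for all measures near $\nu$ in $\cM_a$. The measures without wells thus form a closed subset of $\cM_a$, and the infimum is attained. It is zero exactly when $\nu=0$ is admissible.
\end{proof}

\subsection{Traps}

As in \cite{Sk14,Kn,BGS} we solve the Vlasov equation by functions of the first integrals. We localize these functions to single wells. Fix $\Phi(s)=\exp(-1/s)$ for $s>0$ and $\Phi(s)=0$ for $s\leq0$.

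\begin{definition}
A \emph{trap} for the component $\pm$ is a triple $\tau=(V,\chi,e)$, where $V\Subset D$ is nonempty, open and invariant, $0\leq\chi\in\cC_c^\infty(\R)$, $\chi\not\equiv0$, and $e\in\R$. Its \emph{density} is
\[
R_\tau(x,s)=\frac{\mathbf 1_V(x)}{r}\int_\R\chi(p)\,\Phi\big(e\mp s-\kappa_\pm W_p(x)\big)\,dp .
\]
An invariant function $\psi$ \emph{seals} $\tau$ if
\begin{equation}\label{eq:seal}
\pm\psi+\kappa_\pm W_p>e\ \text{ on }\partial V\text{ for all }p\in\supp\chi,\qquad
\pm\psi+\kappa_\pm L^2/2>e\ \text{ on }\overline V .
\end{equation}
\end{definition}

The density is bounded and uniformly Lipschitz in $s$. It is nonincreasing in $s$ for ions and nondecreasing for electrons.

\begin{lemma}\label{lem:trap}
Let $R^\pm$ be finite linear combinations, with nonnegative coefficients, of densities of traps for the component $\pm$. Let $\psi\in\cC^1(\overline\Omega)$ be an invariant weak solution of
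\[
-\Delta\psi=4\pi\big(R^+(\cdot,\psi)-R^-(\cdot,\psi)\big)
\]
which equals a constant $s$ on $\partial\Omega$ and seals all these traps. Then there is a smooth, invariant, isotropic triple $(f^+,f^-,\psi-s)$ with $\rho^\pm=R^\pm(\cdot,\psi)$ which is a confined solution for every $h\in\cH$.
\end{lemma}

\begin{proof}
For each of the traps put
\[
f_\tau=a_\pm^{-1}\mathbf 1_V(x)\,\chi(p)\,\Phi'\big(e-k\mp\psi-\kappa_\pm W_p\big)\geq0 .
\]
By the first condition in \eqref{eq:seal}, $R_\tau(\cdot,\psi)$ and $f_\tau$ vanish for $x$ near $\partial V$. So $\mathbf 1_V$ may be replaced by a smooth cutoff function. Elliptic regularity gives $\psi\in\cC^\infty(\overline\Omega)$, and $f_\tau$ is smooth. Locally $f_\tau$ is a function of $p$ and $k+U_p^\pm$, so it solves \eqref{eq:cyl} for every $h$. By \eqref{eq:speed} and the second condition in \eqref{eq:seal}, its support is compact in $D\times\{|v|<\varepsilon_\pm\}$. By \eqref{eq:rho} its charge density is $R_\tau(\cdot,\psi)$. We take for $f^\pm$ the corresponding linear combinations.
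\end{proof}

\section{Existence of stationary solutions}\label{sec:ex}

\subsection{A single component}

Below the threshold every charge distribution leaves some well intact. We move the charge into that well and look for a fixed point.

\begin{proposition}\label{prop:one}
Let $0<\cQ_0<\kappa_+\capa(D)$. There are finitely many ion traps $\tau_j=(V_j,\chi_j,e_j)$, numbers $A_j>0$ and an invariant $\varphi_0\in\cC^1(\overline\Omega)$ sealing all $\tau_j$, such that with $R^+=\sum_jA_jR_{\tau_j}$
\[
-\Delta\varphi_0=4\pi R^+(\cdot,\varphi_0),\qquad \varphi_0|_{\partial\Omega}=0,\qquad\int_\Omega R^+(\cdot,\varphi_0)\,dx=\cQ_0 .
\]
\end{proposition}

\begin{proof}
The set $\mathcal K=\{\nu\in\cM:\nu(\overline D)=\cQ_0\}$ is convex and compact. For an ion trap $\tau$ let $n_\tau(\nu)=\int R_\tau(\cdot,G\nu)\,dx$ and
\[
\mathcal U_\tau=\{\nu\in\mathcal K:\ G\nu\text{ seals }\tau,\ n_\tau(\nu)>0\}.
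\]
By (P1), the map $\nu\mapsto R_\tau(\cdot,G\nu)\in L^1$ is continuous and $\mathcal U_\tau$ is open in $\mathcal K$.

These sets cover $\mathcal K$. Indeed, if $\nu\in\mathcal K$, then $\nu/\kappa_+$ has mass less than $\capa(D)$. So $U=G\nu+\kappa_+W_{p_0}$ has a well $V\Subset D_{p_0}$ for some $p_0$. Choose $e$ with
\[
\inf_VU<e<\min_{\partial V}U,\qquad e-\inf_VU<\kappa_+\min_{\overline V}\big(L^2/2-W_{p_0}\big).
\]
If $\chi$ is supported close enough to $p_0$, then $G\nu$ seals $\tau=(V,\chi,e)$, and $n_\tau(\nu)>0$ by (P2).

Take a finite subcover $(\mathcal U_{\tau_j})$ and a continuous partition of unity $(\alpha_j)$ on $\mathcal K$ with $\supp\alpha_j\subset\mathcal U_{\tau_j}$. Then
\[
\nu\longmapsto\cQ_0\sum_j\frac{\alpha_j(\nu)}{n_{\tau_j}(\nu)}\,R_{\tau_j}(\cdot,G\nu)\,dx
\]
is a continuous map of $\mathcal K$ into itself. By the Schauder-Tychonoff theorem it has a fixed point $\nu$. This measure has a bounded density, so $\varphi_0=G\nu\in\cC^1(\overline\Omega)$. We keep the indices with $\alpha_j(\nu)>0$ and set $A_j=\cQ_0\alpha_j(\nu)/n_{\tau_j}(\nu)$.
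\end{proof}

\subsection{Adding the second component}

We now use sub- and supersolutions, as in \cite{BGS}. The subsolution will be $\varphi_0$, which seals the ion traps. A constant supersolution will seal an electron trap.

\begin{proposition}\label{prop:two}
If $\cQ^+\geq0\geq\cQ^-$ and $0\leq\cQ^++\cQ^-<\kappa_+\capa(D)$, then statement (ii) of Theorem \ref{thm:main} holds.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:one} with some $\cQ_0>\cQ^++\cQ^-$.

\emph{Step 1: the electron trap.} Let
\[
\bar s=\max_j\ \max\big\{e_j-\kappa_+W_p(x):\ x\in\overline{V_j},\ p\in\supp\chi_j\big\}.
\]
Then $0\leq R^+(x,s)\leq C(\bar s-s)_+$. Since $\varphi_0\geq0$ and $\cQ_0>0$, we have $\bar s>0$. The weak maximum principle gives $\varphi_0\leq\bar s$. As $\Delta(\bar s-\varphi_0)\leq4\pi C(\bar s-\varphi_0)$, the strong maximum principle gives $\varphi_0<\bar s$ on $\overline\Omega$.

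Let $\bar s$ be attained at $(j,x_*,p_*)$, and put $V=V_j$ and $W_*=W_{p_*}(x_*)=\min_{\overline V}W_{p_*}$. Thus $e_j=\bar s+\kappa_+W_*$. Since $\varphi_0<\bar s$ seals $\tau_j$, we get $W_{p_*}>W_*$ on $\partial V$ and $W_*<L^2/2$. In particular $x_*\in V$. Choose $\gamma>0$ with
\[
\varphi_0\leq\bar s-2\gamma,\qquad\kappa_-(W_{p_*}-W_*)>2\gamma\ \text{ on }\partial V,\qquad\kappa_-(L^2/2-W_*)>\gamma .
\]
Choose $\chi$ with $\chi(p_*)>0$ and $\kappa_-|W_p-W_{p_*}|\leq\gamma$ on $\overline V$ for all $p\in\supp\chi$. Let $R^-$ be the density of the electron trap $(V,\chi,\kappa_-W_*+\gamma-\bar s)$. In $R^-(x,s)$ the argument of $\Phi$ is
\[
s-\bar s+\gamma-\kappa_-(W_p(x)-W_*).
\]
It follows that $R^-(\cdot,\varphi_0)=0$, and that every invariant $\psi\leq\bar s$ seals this trap. Moreover, $R^+$ and $R^-$ are both positive at $(x_*,\bar s-\gamma/2)$, and bounded below for nearby $x$. They are monotone in $s$ in opposite directions. Hence there is $c_0>0$ such that
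\begin{equation}\label{eq:overlap}
\int_\Omega\big(R^+(\cdot,\psi)+R^-(\cdot,\psi)\big)\,dx\geq c_0\quad\text{for all }\psi\in\cC^0(\overline\Omega).
\end{equation}

\emph{Step 2: a family of solutions.} For $A\geq0$ and $0\leq s\leq\bar s$ consider
\[
-\Delta\psi=4\pi\big((1+A)R^+(\cdot,\psi)-AR^-(\cdot,\psi)\big)\ \text{ in }\Omega,\qquad\psi=s\ \text{ on }\partial\Omega .
\]
The right-hand side is bounded, Lipschitz and nonincreasing in $\psi$. So this is the Euler equation of a coercive, strictly convex functional. It has a unique weak solution $\psi_{A,s}$, which is invariant and lies in $\cC^1(\overline\Omega)$. Testing the difference of two equations shows that $\psi_{A,s}$ depends continuously on $(A,s)$ in $H^1(\Omega)$. Since $\varphi_0$ is a subsolution and $\bar s$ is a supersolution, the comparison principle gives
\[
\varphi_0\leq\psi_{A,s}\leq\bar s .
\]
Thus $\psi_{A,s}$ seals all traps, and Lemma \ref{lem:trap} provides a confined solution.

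\emph{Step 3: the charges.} The net charge of this solution and the absolute value of its electron charge are the continuous functions
\[
\cQ(A,s)=-\frac1{4\pi}\int_{\partial\Omega}\partial_n\psi_{A,s},\qquad N(A,s)=A\int_\Omega R^-(\cdot,\psi_{A,s})\,dx .
\]
Comparing normal derivatives with those of $\varphi_0$ and $\bar s$, we find $\cQ(A,0)\geq\cQ_0$ and $\cQ(A,\bar s)\leq0$. The function $\cQ$ is bounded, because $\psi_{A,s}$ is uniformly bounded, harmonic outside $\overline D$ and constant on $\partial\Omega$. By \eqref{eq:overlap}, $\cQ+2N\geq c_0A$. So $N(A_1,\cdot)\geq|\cQ^-|$ for large $A_1$, while $N(0,\cdot)=0$. The Poincar\'e-Miranda theorem yields a point of $[0,A_1]\times[0,\bar s]$ at which $N=|\cQ^-|$ and $\cQ=\cQ^++\cQ^-$.
\end{proof}

\section{Restrictions on the total charges}\label{sec:nec}

\subsection{Isotropic solutions}

\begin{proposition}\label{prop:nec}
An isotropic confined solution with $f^+\not\equiv0$ satisfies $\cQ^++\cQ^-<\kappa_+\capa(D)$.
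\end{proposition}

\begin{proof}
Let $\nu$ be a minimizer in Definition \ref{def:cap} and $u=\kappa_+G\nu$. The upper semicontinuous function $\varphi-u$ has a maximum $M$ on $\overline\Omega$. Put $\omega=M+u-\varphi\geq0$. We claim that
\begin{equation}\label{eq:kbound}
f^+(x,v)>0\quad\Longrightarrow\quad k\leq\omega(x).
\end{equation}

Write $f^+=F(y,\theta,k,p)$. In \eqref{eq:cyl} the term with $h$ vanishes, and the last two terms do not depend on the direction of $w$. The remaining terms are odd in $w$. Hence
\begin{equation}\label{eq:odd}
\nabla_yF=\partial_kF\,\nabla_yU_p^+\qquad\text{for }k>0 .
\end{equation}
Suppose that $F(y_1,\theta,k_1,p)>0$ with $k_1>0$. Keep $\theta$ and $p$ fixed, and set $U=U^+_p(\cdot,\theta)$ and $e=U(y_1)+k_1$. In the cross section of $D$, let $V$ be the component of $\{U<e\}$ containing $y_1$. By \eqref{eq:odd} the function $y\mapsto F(y,\theta,e-U(y),p)$ is constant, hence positive, on $V$. The support condition and \eqref{eq:speed} show that $\overline V$ is a compact subset of the cross section of $D_p$. Consequently $U=e$ on $\partial V$, and so $u+\kappa_+W_p\geq e-M$ on $\partial V$. The set obtained by rotating $V$ is not a well of the invariant function $u+\kappa_+W_p$. Therefore
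\[
(u+\kappa_+W_p)(y_1)\geq e-M=\varphi(y_1,\theta)+\kappa_+W_p(y_1)+k_1-M,
\]
which is \eqref{eq:kbound}.

As $f^+$ is bounded with compact support, \eqref{eq:rho} and \eqref{eq:kbound} give $4\pi\rho^+\leq\lambda^2\omega$ for some $\lambda>0$. Thus, in the sense of distributions,
\[
\Delta\omega=4\pi(\rho^+-\rho^--\kappa_+\nu)\leq\lambda^2\omega .
\]
Together with (P2) this shows that $\omega(x)\cos\lambda s$ is a nonnegative superharmonic function on $\Omega\times\{|\lambda s|<\pi/2\}$. So either $\omega\equiv0$ or $\omega>0$ in $\Omega$. The first case would force $\rho^+\equiv0$. Hence $\omega>0$ in $\Omega$, the maximum $M$ is attained on $\partial\Omega$, and $M=0$. Now $\omega$ is harmonic and positive near $\partial\Omega$ and vanishes on $\partial\Omega$. By Hopf's lemma,
\[
4\pi\big(\kappa_+\capa(D)-\cQ^+-\cQ^-\big)=-\int_{\partial\Omega}\partial_n\omega>0 .\qedhere
\]
\end{proof}

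\subsection{Generic toroidal parts}

A non-isotropic solution forces a regularity property of $h$ which most continuous functions lack.

\begin{lemma}\label{lem:curl}
If $h\in\cH$ admits a confined solution which is not isotropic, then on some disc in the cross section of $D$ we have $h=\partial_zu_1-\partial_ru_2$ with $u_1,u_2\in\cC^1$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be the polar angle of $w$ and $X=(x,v_\theta,|w|)$. For one component, whose index we drop, $\partial_\vartheta f\neq0$ at a point $(x_1,v_1)$ with $x_1\in D$ and $w\neq0$. The toroidal field only turns $w$. So the characteristic system has the form
\[
\dot X=a(X,\vartheta),\qquad\dot\vartheta=a_0(X,\vartheta),
\]
where $a\in\cC^1$ and $a_0$ is continuous. Near $(x_1,v_1)$ the equation $f=\lambda$ defines a $\cC^1$ function $\vartheta=\Theta(X,\lambda)$. If $X$ solves the $\cC^1$ system $\dot X=a(X,\Theta(X,\lambda))$, then by the Vlasov equation $\vartheta=\Theta(X,\lambda)$ satisfies
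\[
\dot\vartheta=-\ska{a,\nabla_Xf}/\partial_\vartheta f=a_0 .
\]
Put $\alpha=q/(cm)$. Taking $\lambda=f(x_1,v)$, we obtain solutions $x(t,v)$ of
\[
\ddot x=-\tfrac qm\nabla\varphi(x)+\alpha\,\dot x\times B(x),\qquad x(0,v)=x_1,\quad\dot x(0,v)=v,
\]
such that $x$ and $\dot x$ are $\cC^1$ in $(t,v)$ near $(0,v_1)$. We may assume that they stay in a ball $N\Subset D$. Since $x=x_1+\int_0^t\dot x$, we have $\partial_vx(t,v_1)=t(\mathrm{id}+o(1))$. So for a small $t_1>0$ the formula $u(x(t_1,v))=\dot x(t_1,v)$ defines a $\cC^1$ vector field $u$ on a small ball $N_1\subset N$.

We show that $\curl u=-\alpha B$ by the classical conservation of circulation. Smoothing $h$ gives smooth divergence free fields $B_n\to B$ uniformly on $N$. Write $B_n=\curl A_n$ on $N$. Let $\Sigma\Subset N_1$ be a flat disc, and let $v(s)$ be a closed $\cC^1$ curve such that $x(t_1,v(s))$ traces $\partial\Sigma$. With $x=x(t,v(s))$ put
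\[
J_n(t)=\oint\ska{\dot x+\alpha A_n(x),\partial_sx}\,ds .
\]
Then $J_n(0)=0$. Differentiation in $t$ and integration by parts in $s$ give
\[
J_n'(t)=\alpha\oint\ska{\dot x\times(B-B_n)(x),\partial_sx}\,ds,
\]
which tends to zero uniformly. By Stokes' theorem, $J_n(t_1)$ tends to the flux of $\curl u+\alpha B$ through $\Sigma$. This flux therefore vanishes for every $\Sigma$, and $\curl u=-\alpha B$. The $\be_\theta$-component of this identity is $\partial_zu_r-\partial_ru_z=-\alpha h$. We restrict it to a half-plane $\theta=\mathrm{const}$ that meets $N_1$.
\end{proof}

Ornstein \cite{Or} proved that there is no constant $C$ such that
\begin{equation}\label{eq:orn}
\|\partial_r\partial_z\phi\|_{L^1}\leq C\big(\|\partial_r^2\phi\|_{L^1}+\|\partial_z^2\phi\|_{L^1}\big)\quad\text{for all }\phi\in\cC_c^\infty(\R^2).
\end{equation}
The way we use this fact is due to McMullen \cite{Mc}.

\begin{lemma}\label{lem:generic}
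There is a dense $G_\delta$ set $\cH_0\subset\cH$ such that for $h\in\cH_0$ every confined solution is isotropic.
\end{lemma}

\begin{proof}
Let $K$ be a disc with rational centre and radius in the cross section of $D$, and let $n\in\mathbb N$. Denote by $\mathcal F_{K,n}$ the set of $h\in\cH$ with
\[
\Big|\int h\,\partial_r\partial_z\phi\,dy\Big|\leq n\big(\|\partial_r^2\phi\|_{L^1}+\|\partial_z^2\phi\|_{L^1}\big)\quad\text{for all }\phi\in\cC_c^\infty(K).
\]
This set is closed, convex and symmetric. If it had an interior point, it would contain a ball around $0$. Then \eqref{eq:orn} would hold on $K$, and by scaling on $\R^2$. So by Baire's theorem the complement $\cH_0$ of the union of all $\mathcal F_{K,n}$ is a dense $G_\delta$ set.

If $h=\partial_zu_1-\partial_ru_2$ on $K$ with $u_1,u_2\in\cC^1(\overline K)$, then
\[
\int h\,\partial_r\partial_z\phi\,dy=\int\big(\partial_ru_1\,\partial_z^2\phi-\partial_zu_2\,\partial_r^2\phi\big)\,dy,
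\]
so $h\notin\cH_0$. Lemma \ref{lem:curl} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\cQ^++\cQ^-\geq0$. Then $\cQ^+>0$, and the right inequality in (i) implies the left one. Proposition \ref{prop:two} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Taking $h\in\cH_0$ from Lemma \ref{lem:generic} gives (iii)$\Rightarrow$(iv), and Proposition \ref{prop:nec} gives (iv)$\Rightarrow$(i). The final assertions follow from Lemma \ref{lem:generic} and these equivalences.
\end{proof}

\begin{remark}\label{rem:limits}
a) Where $\partial_\vartheta f^\pm\neq0$, equation \eqref{eq:cyl} can be solved for $h$. So if $h$ is of class $\cC^j$, with $j$ as large as we like, but is not $\cC^\infty$ on any open set, then all $\cC^\infty$ confined solutions are isotropic and (i) is necessary for them.

b) Condition (i) is not necessary for measure valued solutions. Let $\Psi=0$ and $D=\cO_\delta$, so that $\capa(D)=0$. Take $0\leq\chi\in\cC_c^\infty((0,\delta))$, $\chi\not\equiv0$. For small $\epsilon>0$ the implicit function theorem gives a small smooth invariant solution of
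\[
-\Delta\varphi=4\pi q_+n,\quad\varphi|_{\partial\Omega}=0,\qquad n=\frac{\epsilon\chi(\varrho)}{rs},\quad s=\sqrt{1-2q_+\varphi/m_+}.
\]
Let $u=s\,\be_\theta\times\nabla\varrho$. Then $\divv(nu)=0$. The vector $(u\cdot\nabla)u+\frac{q_+}{m_+}\nabla\varphi$ is orthogonal to $\be_\theta$. It is also orthogonal to $u$, because $\frac12|u|^2+\frac{q_+}{m_+}\varphi$ is constant. Near $\supp n$ it therefore equals $\frac{q_+}{cm_+}u\times h\be_\theta$ for a smooth $h$. So $f^+=n(x)\delta_{u(x)}(v)$, $f^-=0$ is a distributional solution with positive charge, held in $D$ by a purely toroidal field. Electron clouds in toroidal fields are known in physics since the work of Daugherty and Levy \cite{DL}.
\end{remark}

\section{Solutions in a thin torus}\label{sec:thin}

After rescaling, the capacity of a thin tube leads to a problem in the plane, with variable $\zeta=\xi+i\eta$. Green potentials become logarithmic potentials $U^\mu(\zeta)=-\int\log|\zeta-\zeta'|\,d\mu(\zeta')$, and the $W_p$ become
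\[
Z_t(\zeta)=\tfrac t2|\zeta|^2-t^2\xi,\qquad t\in\R .
\]

\subsection{The critical distribution in the plane}

Let $\DD$ be the open unit disc and $\fm=16/(9\pi^2)$. The function
\[
T(\sigma)=\frac2\pi\int_0^1\frac{a\sqrt{1-a^2}}{a+\sigma}\,da
\]
is holomorphic in $\C\setminus[-1,0]$ and continuous on $\{\operatorname{Re}\sigma\geq0\}$. It satisfies $T(0)=\frac12$, $T'<0$ on $(0,\infty)$, and $\sigma T(\sigma)\to\frac2{3\pi}$ as $|\sigma|\to\infty$. Let $J=[T(1),\frac12]$ and define $\Gamma:J\to[-1,1]$ by $\Gamma(T(\sigma))=1-2\sigma^2$. This is an increasing homeomorphism, smooth with $\Gamma'>0$ in the interior of $J$. In Appendix \ref{sec:app} we prove that there
\begin{equation}\label{eq:key}
1-4t\Gamma(t)+4t^2\leq4t^2\Gamma'(t).
\end{equation}

\begin{proposition}\label{prop:plane}
There are a measure $\mu_*\geq0$ on $\DD$ of mass $\fm$, whose density is bounded and smooth in $\DD$, and continuous functions $g:J\to\R$ and $t:\overline\DD\to J$, such that $u=U^{\mu_*}\in\cC^1(\C)$ has the following properties.
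\begin{enumerate}[(a)]
\item For $\zeta\in\overline\DD$ and $s\in J$ we have $u(\zeta)+Z_s(\zeta)\geq g(s)$, with equality exactly if $s=t(\zeta)$.
\item For $\zeta\in\overline\DD$ and $s=t(\zeta)$ we have $\nabla(u+Z_s)(\zeta)=0$.
\item For $\xi\in(-1,1)$ we have $2t(\xi)>\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Outside the disc.} For $|\zeta|>1$ let $\sigma^2=(2-\zeta-\zeta^{-1})/4$. This number is not in $[0,1]$, so $\cE(\zeta)=T(\sigma)T(-\sigma)$ is well defined and holomorphic. We have $\cE(\bar\zeta)=\overline{\cE(\zeta)}$ and $\zeta\cE(\zeta)\to4(\frac2{3\pi})^2=\fm$ as $\zeta\to\infty$. For real $\zeta>1$ we have $\sigma=\pm is$ with $s=(\zeta^{1/2}-\zeta^{-1/2})/2$, and
\[
T(\sigma)+T(-\sigma)=\frac4\pi\int_0^1\frac{a^2\sqrt{1-a^2}}{a^2+s^2}\,da=\big(\sqrt{1+s^2}-s\big)^2=\zeta^{-1}.
\]
By analytic continuation, $\cE=T(\sigma)(\zeta^{-1}-T(\sigma))$ for all $|\zeta|>1$. Choosing $\operatorname{Re}\sigma\geq0$, we see that $\cE$ extends continuously to the unit circle, with
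\begin{equation}\label{eq:bdry}
\cE(\zeta)=t\bar\zeta-t^2=(\partial_\xi-i\partial_\eta)Z_t(\zeta)\qquad\text{for }|\zeta|=1,\ \Gamma(t)=\xi .
\end{equation}
Define the real harmonic function $u$ on $\{|\zeta|>1\}$ by
\[
(\partial_\xi-i\partial_\eta)u=-\cE,\qquad u=-\fm\log|\zeta|+o(1)\ \text{ at infinity}.
\]
It is even in $\eta$ and $\cC^1$ up to the circle.

\emph{Inside the disc.} For $t\in J$ let $g(t)$ be the value of $u+Z_t$ at the points of the unit circle with $\xi=\Gamma(t)$. By \eqref{eq:bdry} the gradient of $u+Z_t$ vanishes there, so $g'(t)=\frac12-2t\Gamma(t)$. Hence
\[
\partial_t\big(g(t)-Z_t(\zeta)\big)=2t\,H(t,\zeta),\qquad H(t,\zeta)=\frac{1-|\zeta|^2}{4t}+\xi-\Gamma(t).
\]
For $\zeta\in\overline\DD$ the function $H$ is strictly decreasing in $t$, and
\[
H(T(1),\zeta)\geq\xi+1\geq0,\qquad H(\tfrac12,\zeta)=-\tfrac12|\zeta-1|^2\leq0 .
\]
So it has a unique zero $t(\zeta)\in J$, which is the unique maximizer of $g(t)-Z_t(\zeta)$. This zero is continuous on $\overline\DD$. For $\zeta\in\DD$ it lies in the interior of $J$ and is smooth. On the circle it satisfies $\Gamma(t(\zeta))=\xi$. We set
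\[
u(\zeta)=\max_{t\in J}\big(g(t)-Z_t(\zeta)\big)\qquad\text{for }\zeta\in\overline\DD .
\]
This agrees with the previous definition on the circle. Properties (a) and (b) follow, and \eqref{eq:bdry} shows that $u\in\cC^1(\C)$. Property (c) is trivial if $\xi/2<T(1)$. Otherwise it follows from $H(\xi/2,\xi)=\frac{1+\xi^2}{2\xi}-\Gamma(\xi/2)>0$.

\emph{The density.} In $\DD$ we have $-\nabla u=(t\xi-t^2,t\eta)$ with $t=t(\zeta)$. Differentiating $H(t(\zeta),\zeta)=0$ to find $\nabla t$, we obtain
\[
-\Delta u=2t-\frac{|\zeta-2t|^2}{2t\big(\Gamma'(t)+(1-|\zeta|^2)/(4t^2)\big)} .
\]
The equation $H=0$ is equivalent to $|\zeta-2t|^2=1-4t\Gamma(t)+4t^2$. So \eqref{eq:key} gives $0\leq-\Delta u\leq2t\leq1$ in $\DD$. As $u\in\cC^1(\C)$, the distribution $\mu_*=-\Delta u/(2\pi)$ has no part on the circle. The behaviour of $u$ at infinity shows that $\mu_*$ has mass $\fm$, and $u=U^{\mu_*}$ by Liouville's theorem.
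\end{proof}

\subsection{Passage to the limit}

Let $\Psi$ be as in Theorem \ref{thm:thin}. For small $\ell>0$ put
\[
r=r_0+\ell\xi,\qquad z=z_0+\ell\eta,\qquad p=-r_0\ell t,\qquad\epsilon=\ell/r_0 .
\]
Then $\hat\Psi=\Psi/\ell^2=\frac12|\zeta|^2+O(\ell)$ in $\cC^2(\{|\zeta|\leq2\})$. In the same norm,
\begin{equation}\label{eq:Z}
Z_t^\ell:=\frac{r_0}{\ell^3}W_p-\frac{t^2}{2\epsilon}=\frac{t\hat\Psi-t^2\xi+\frac\epsilon2(\hat\Psi^2-t^2\xi^2)}{(1+\epsilon\xi)^2}=Z_t+O\big(\ell(1+t^2)\big).
\end{equation}

Let $x,x'$ have coordinates $|\zeta|,|\zeta'|\leq2$, and let $d=\ell|\zeta-\zeta'|$. By the classical expansion of the complete elliptic integral, the mean of $|x-x'|^{-1}$ over all rotations of $x'$ is
\[
\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{\sqrt{d^2+4rr'\sin^2(\theta/2)}}=\frac1{\pi\sqrt{rr'}}\log\frac{8\sqrt{rr'}}{d}+O(d^2|\log d|).
\]
Here $\sqrt{r'/r}=1+O(d)$, and $G(x,x')-|x-x'|^{-1}$ is smooth. So $\pi r'$ times the mean of $G$ equals $-\log|\zeta-\zeta'|+c_\ell+O(\ell|\log\ell|)$, with a constant $c_\ell$.

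Invariant measures $\nu\geq0$ on $\{|\zeta|\leq2\}$ correspond bijectively to planar measures: let $\mu$ be the image of $\frac{r_0}{\pi\ell^3r}\nu$ under $x\mapsto\zeta$. For bounded $\mu(\C)$ we have shown that, uniformly on $\{|\zeta|\leq2\}$,
\begin{equation}\label{eq:G}
u_\ell:=\frac{r_0}{\ell^3}G\nu-c_\ell\,\mu(\C)=U^\mu+O(\ell|\log\ell|).
\end{equation}
For every $\nu$ we also have
\begin{equation}\label{eq:mass}
\nu(\Omega)=\pi\ell^3\mu(\C)(1+O(\ell)).
\end{equation}
The wells of $G\nu+W_p$ correspond to those of $u_\ell+Z_t^\ell$.

\begin{proof}[Proof of Theorem \ref{thm:thin}]
\emph{Lower bound.} Fix $\lambda\in(1,2)$ and $\beta\in(0,\fm/2)$, and let $\ell=\delta/\lambda$, so that $D=\cO_\delta=\{|\zeta|<\lambda\}$. Put $\tilde u=u+\beta\max\{\log|\zeta|,0\}$. For $s\in J$ the function $\tilde u+Z_s-g(s)$ is nonnegative on the unit circle. Where it vanishes, its exterior radial derivative equals $\beta$, by Proposition \ref{prop:plane} (a) and (b). By compactness there are $R\in(1,\lambda)$ and $\gamma>0$ with
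\[
\tilde u+Z_s\geq g(s)+\gamma\qquad\text{on }\{|\zeta|=R\}\text{ for all }s\in J .
\]

Let $\nu$ be a minimizer for $\capa(\cO_\delta)$, and suppose that $\mu(\C)\leq\fm-2\beta$. The upper semicontinuous function $\tilde u-U^\mu$ is subharmonic for $|\zeta|>1$ and tends to $-\infty$ at infinity. So it attains its maximum $M$ at a point $\zeta_*\in\overline\DD$. With $s=t(\zeta_*)$ we get on $\{|\zeta|=R\}$
\[
U^\mu+Z_s\geq\tilde u+Z_s-M\geq g(s)+\gamma-M=(U^\mu+Z_s)(\zeta_*)+\gamma .
\]
Since $s$ is bounded, $W_p=O(\ell^2)$ for $p=-r_0\ell s$, and $D_p=D$ for small $\delta$. By \eqref{eq:Z} and \eqref{eq:G}, the tube $\{|\zeta|<R\}$ is then a well of $G\nu+W_p$ in $D_p$ for small $\delta$. This contradicts the choice of $\nu$. Hence \eqref{eq:mass} gives
\[
\liminf_{\delta\to0}\delta^{-3}\capa(\cO_\delta)\geq\pi\lambda^{-3}(\fm-2\beta).
\]

\emph{Upper bound.} Fix $\lambda\in(0,1)$ and $\beta>0$, and let again $\ell=\delta/\lambda$. Let $\mu$ be the sum of $\mu_*$ and the measure with density $\frac\beta\pi(1-\xi)$ on the unit circle. Then $\mu(\C)=\fm+2\beta$ and $U^\mu=u-\beta\xi$ in $\DD$. We claim that for $s\in\R$ and $\zeta\in\DD$
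\begin{equation}\label{eq:saddle}
\nabla(U^\mu+Z_s)(\zeta)=0\quad\Longrightarrow\quad\partial_\eta^2(U^\mu+Z_s)(\zeta)<0 .
\end{equation}
Indeed, with $t=t(\zeta)$, Proposition \ref{prop:plane} (b) gives
\[
\nabla(U^\mu+Z_s)=\big((s-t)(\xi-s-t)-\beta,\ (s-t)\eta\big).
\]
At a critical point $s\neq t$, and so $\eta=0$. If $s>t$, then $\xi-s-t<\xi-2t<0$ by (c), which is impossible. Hence $\partial_\eta^2(U^\mu+Z_s)=s-t<0$.

Let $\nu$ be the invariant measure corresponding to $\mu$. In $\DD$ the Poisson equation for $G\nu$ reads
\[
\Big(\Delta+\frac{\epsilon}{1+\epsilon\xi}\partial_\xi\Big)(u_\ell-U^\mu)=-\frac{\epsilon}{1+\epsilon\xi}\partial_\xi U^\mu ,
\]
and $U^\mu$ is smooth in $\DD$. By \eqref{eq:G} and interior Schauder estimates, $u_\ell\to U^\mu$ in $\cC^2(\{|\zeta|\leq\lambda\})$.

Suppose that $u_{\ell_n}+Z^{\ell_n}_{s_n}$ has a local minimum at $\zeta_n$, where $|\zeta_n|<\lambda$ and $\ell_n\to0$. The $\xi$-derivative vanishes at $\zeta_n$, so \eqref{eq:Z} gives
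\[
s_n^2\leq C(1+|s_n|)+C\ell_n(1+s_n^2).
\]
Thus $(s_n)$ is bounded, and any limit point of $(\zeta_n,s_n)$ contradicts \eqref{eq:saddle}. So for small $\delta$ no $G\nu+W_p$ has a well in $\cO_\delta$. By (P3) and \eqref{eq:mass},
\[
\limsup_{\delta\to0}\delta^{-3}\capa(\cO_\delta)\leq\pi\lambda^{-3}(\fm+2\beta).
\]
Letting $\lambda\to1$ and $\beta\to0$ in both bounds, we obtain the limit $\pi\fm=16/(9\pi)$.
\end{proof}

\begin{remark}
At the threshold, the mean particle density of a single component in $\cO_\delta$ is asymptotic to $\frac{64}{9\pi^2}\frac{r_0}\delta$ times the Brillouin density $B_0^2/(8\pi m_\pm c^2)$, where $B_0=b\delta/r_0$ is the poloidal field strength at the edge of the tube.
\end{remark}

\section{Mirror trap solutions away from the wall}\label{sec:mirror}

The Mirror trap field of \cite[Section 6]{BGS} is $B=a(z)\be_z-\frac12a'(z)r\be_r$ with $a>0$. The supports of the solutions found there reach the two ends of the vessel. For a smooth invariant vessel $\Omega$ and smooth $a$, this can be avoided.

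\begin{corollary}
Let $a$ have a strict local minimum at $z_0$, and let $D=\cO_\delta$ be a tube around a circle $\{r=r_0,\ z=z_0\}$, with $\overline D\subset\Omega\setminus\{r=0\}$. There is $\cQ_0>0$ such that all $\cQ^+\geq0\geq\cQ^-$ with $|\cQ^++\cQ^-|<\cQ_0$ are the total charges of a smooth stationary solution with $\supp f^\pm$ compact in $D\times\R^3$.
\end{corollary}

\begin{proof}
The field has the form \eqref{eq:B} with $b=1$, $h=0$ and $\Psi=-\frac12a(z)r^2$. For $p=\frac12a(z_0)r_0^2$ and $z$ near $z_0$,
\[
\sqrt{2W_p}=\tfrac12a(z)r+p/r\geq\sqrt{2p\,a(z)}\geq a(z_0)r_0 ,
\]
with equality throughout only at $(r_0,z_0)$. So $W_p$ has a well in $D$, and Lemma \ref{lem:cap} and Theorem \ref{thm:main} apply with $L=\infty$.
\end{proof}

The well used here is the weak focusing known from betatrons and electron ring accelerators, see \cite{Re}.

\appendix
\section{A proof of inequality (\ref{eq:key})}\label{sec:app}

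Let $\sigma>0$, $t=T(\sigma)$ and $d=d(\sigma)=1-2t\in(0,1)$. Then $d$ is the mean of $X=\sigma/(a+\sigma)$ with respect to the probability measure $\frac4\pi\sqrt{1-a^2}\,da$ on $[0,1]$, and $\sigma d'(\sigma)$ is the mean of $X(1-X)$. Using Jensen's inequality for the second estimate, we get
\begin{equation}\label{eq:d}
d\leq\frac4\pi\,\sigma\log(1+1/\sigma),\qquad0<\sigma d'\leq d(1-d).
\end{equation}
Since $\Gamma(t)=1-2\sigma^2$ and $\Gamma'(t)=8\sigma/d'$, we have
\[
1-4t\Gamma+4t^2=d^2+4(1-d)\sigma^2,\qquad4t^2\Gamma'\geq\frac{8(1-d)\sigma^2}{d}.
\]
It is therefore enough to prove
\begin{equation}\label{eq:goal}
d^3\leq4(1-d)(2-d)\sigma^2 .
\end{equation}

Let first $\sigma\leq0.1$. By \eqref{eq:d}, $d\leq d(0.1)<0.31$, so the right-hand side of \eqref{eq:goal} exceeds $4\sigma^2$. On the other hand, $x\log^3(1/x)\leq27\exp(-3)$ for $0<x<1$, and hence
\[
\frac{d^3}{\sigma^2}\leq\Big(\frac4\pi\Big)^3\sigma\log^3\frac{1.1}\sigma\leq\Big(\frac4\pi\Big)^3\cdot1.1\cdot27\exp(-3)<4 .
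\]

Now let $\sigma\geq0.1$. By the second estimate in \eqref{eq:d}, the function $d/((1-d)\sigma)$ is nonincreasing. It is thus at most $0.31/0.069<\sqrt{21}$, and so $d^3\leq21\,d(1-d)^2\sigma^2$. Finally $21\,d(1-d)\leq4(2-d)$, because $21d^2-25d+8$ has negative discriminant. This proves \eqref{eq:goal}.\qed

\end{document}
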